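\documentclass[aps,prd,reprint,twocolumn,nofootinbib]{revtex4-2}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,bm}

\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\gB}{g_{\rm BBN}}
\newcommand{\gS}{g_{\rm sw}}
\newcommand{\Tk}{\widetilde T_{\rm kin}}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Narrowing the stiff-axion window for cosmic birefringence with cosmological perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stiff ($w=1$) axion has been shown to explain the birefringence of the cosmic microwave background for photon couplings $8.9\times10^{-14}<g_{\phi\gamma}/\GeV^{-1}<5.0\times10^{-13}$. We show that perturbations move both edges of this window inward.
First, sound waves that grow in the matter era before kination end up as dark radiation. For the two-field rotating axion, linear theory and the helium abundance limit kination to $3.2$ e-folds, down from about $8.5$. This raises the lower edge, and closes the window if kination starts above about $0.4\,\GeV$.
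Second, kination turns an isocurvature perturbation $S$ of the axion charge into a field perturbation $\sqrt{8/3}\,\Mp S$. The SPT-3G limit on anisotropic birefringence then gives $g_{\phi\gamma}<8.3\times10^{-22}\,\cP_S^{-1/2}\,\GeV^{-1}$, which closes the window if $\cP_S^{1/2}>9.3\times10^{-9}$. For an untuned Affleck--Dine origin and the inflation scale used in earlier gravitational-wave forecasts, this bound is more than a thousand times stronger than the astrophysical one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A pseudo-scalar field that evolves between recombination and today rotates the linear polarization of the cosmic microwave background (CMB)~\cite{Carroll,Harari}. Planck and ACT data together prefer an angle $\beta=0.277^\circ\pm0.057^\circ$~\cite{Eskilt}, although the calibration is still debated~\cite{Calib}.

Minotti \emph{et al.}~\cite{Minotti} and Co \emph{et al.}~\cite{Co26} attribute this angle to a massless axion that is still coasting at recombination. Its energy redshifts as $a^{-6}$, so it dominates at early times in an era of kination. Big Bang Nucleosynthesis (BBN) bounds the coupling $g\equiv|g_{\phi\gamma}|$ from below, and the spectrum of the quasar H1821+643~\cite{Reynes} bounds it from above. The narrower of the two published ranges is~\cite{Minotti}
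\begin{equation}\label{eq:old}
\gB<g<5.0\times10^{-13}\,\GeV^{-1},
\end{equation}
with $\gB=8.9\times10^{-14}\,\GeV^{-1}$. Both papers go on to predict gravitational waves (GWs). For this they take a matter era that turns abruptly into kination, and an inflationary scale $E_{\rm inf}=1.35\times10^{16}\,\GeV$.

In this work we derive a stronger lower bound, Eq.~(\ref{eq:lower}), and a new upper bound, Eq.~(\ref{eq:upper}). The lower bound uses the same helium limit, birefringence angle and curvature spectrum as Ref.~\cite{Minotti}. The upper bound holds whatever equation of state precedes kination.

Both build on known ideas. Er\"oncel \emph{et al.}~\cite{Eroncel} limited the length of kination through the dark radiation carried by modes that enter the horizon during that era, and Refs.~\cite{Minotti,Co26} apply this limit. Reference~\cite{Eroncel} anticipated that a preceding matter era would strengthen it. The conversion of sound waves of a rotating field into axions, including their earlier growth, was studied as a source of dark matter in Refs.~\cite{Bodas,EroncelDM}. The superhorizon growth of phase differences from charge isocurvature was found in Ref.~\cite{Co20}, in connection with domain walls. Reference~\cite{Co26} remarks that it might give observable birefringence anisotropies, but does not compute them. Our contribution is to evaluate the two effects in closed form and to turn them into bounds on $g$.

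Section~\ref{sec:model} describes the axion before and during kination. Section~\ref{sec:pheno} derives the two bounds and their consequences for GWs and baryogenesis. Section~\ref{sec:conc} summarizes which scenarios remain open. Appendix~\ref{app} treats an axion that never dominates.

\section{The model}\label{sec:model}

At low energies the axion has the Lagrangian
\begin{equation}
\mathcal L=\tfrac12(\partial\phi)^2-\tfrac14 g_{\phi\gamma}\,\phi\, F_{\mu\nu}\widetilde F^{\mu\nu}.
\end{equation}
We take the homogeneous solution from Ref.~\cite{Minotti}. The velocity $\dot\phi>0$ scales as $a^{-3}$, and its value at recombination is fixed by $\beta=g\,t_A\dot\phi_*/2$, with $t_A=2.1\times10^{28}\,{\rm eV}^{-1}$. The ratio of the stiff density to the radiation density at $10\,$MeV is then
\begin{equation}\label{eq:R10}
R_{10}=5.30\left(\frac{\gB}{g}\,\frac{\beta}{\beta_{\rm min}}\right)^2 .
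\end{equation}
Here $\beta_{\rm min}=0.206^\circ$ is the lower limit used in Ref.~\cite{Minotti}. The helium constraint of that paper, $\rho_\phi/\rho_\gamma<28.5$ at $10\,$MeV, is equivalent to $R_{10}<5.30$. We set $\beta=\beta_{\rm min}$, since a larger angle only strengthens our conclusions. With $g_*=10.75$, kination ends at
\begin{equation}\label{eq:Tend}
T_{\rm end}=4.34\,{\rm MeV}\;(g/\gB).
\end{equation}

Kination cannot last indefinitely~\cite{Eroncel}, so the equation of state must soften at high density. A field with a shift symmetry is described in general by its pressure $p_\phi(\mu)$, where $\mu=\dot\phi$. Its charge density, energy density and sound speed are
\begin{equation}
n=\frac{dp_\phi}{d\mu}\propto a^{-3},\quad
\rho_\phi=\mu n-p_\phi,\quad
c_s^2=\frac{d\ln\mu}{d\ln n}.
\end{equation}
The stiff regime is $n=\mu$. In a matter-like regime $\mu$ tends to a constant $\mu_1$.

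We define the onset of kination by $n(a_{\rm kin})=\mu_1$, where the two asymptotes cross, and write $u=a/a_{\rm kin}$. By entropy conservation, the duration $N_k=\ln(a_{\rm end}/a_{\rm kin})$ satisfies
\begin{equation}\label{eq:Nk}
e^{N_k}=\frac{\Tk}{T_{\rm end}},\qquad
\Tk\equiv T_{\rm kin}\left[\frac{g_{*s}(T_{\rm kin})}{10.75}\right]^{1/3}.
\end{equation}
For $u\ll1$ the densities are $\rho_\phi=\mu_1^2u^{-3}$ and $\rho_r=\frac12\mu_1^2e^{-2N_k}u^{-4}$. The matter era therefore begins at $a_{\rm RM}$, with
\begin{equation}\label{eq:y}
y\equiv a_{\rm kin}/a_{\rm RM}=2e^{2N_k}.
\end{equation}
We have ignored the rise of $g_*$ with temperature, which would lengthen the matter era and tighten the bound below. We parametrize the sound speed in this era as
\begin{equation}\label{eq:cs}
c_s=\epsilon\,u^{b}\qquad(u\ll1).
\end{equation}

Our main example is the supersymmetric two-field model~\cite{Co21}, which is the one used to realize a sudden transition~\cite{Poltergeist}. It has fields $P_{1,2}=v\,e^{\pm(\sigma+i\theta)}$ with masses $m_1\le m_2$. On a circular orbit, with the vacuum energy subtracted,
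\begin{equation}
\frac{\mathcal L}{v^2}=(\dot\theta^2-m_1^2)e^{2\sigma}+(\dot\theta^2-m_2^2)e^{-2\sigma}+2m_1m_2 .
\end{equation}
We extremize over $\sigma$ and set $\phi=f\theta$ and $\mu_i=m_if$, with $f^2=2v^2(m_1^2+m_2^2)/(m_1m_2)$. This gives
\begin{equation}
p_\phi=\frac{\mu_1\mu_2}{\mu_1^2+\mu_2^2}
\left[\mu_1\mu_2-\sqrt{(\mu_1^2-\mu^2)(\mu_2^2-\mu^2)}\right].
\end{equation}
For small $\mu$ it reduces to $\mu^2/2$. For $\mu\to\mu_1$ one finds $c_s^2\simeq1-\mu^2/\mu_1^2$ and $n\simeq\epsilon\mu_1/c_s$. Equation~(\ref{eq:cs}) thus holds with
\begin{equation}\label{eq:eps}
b=3,\qquad \epsilon=\frac{m_2\sqrt{m_2^2-m_1^2}}{m_1^2+m_2^2}<1 .
\end{equation}
The sudden transition assumed in Refs.~\cite{Minotti,Co26} corresponds to $\epsilon\to0$.

\section{Phenomenology}\label{sec:pheno}

\subsection{Sound waves from the matter era}\label{sec:sound}

Let $\delta=\delta n/n$. We use conformal time $\eta$, with $\cH=aH$, and assume as in Refs.~\cite{Eroncel,Minotti} that the plasma does not damp the axion perturbations.

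Inside the horizon, charge conservation gives $\delta'=-\nabla\cdot\bm v$. The fluid variables are related to the field by $\nabla\delta\phi=-a\mu\bm v$ and $\delta\phi'=a\mu(c_s^2\delta+\Phi)$. While the axion dominates, the potential obeys $k^2\Phi=-4\pi Ga^2\mu n\delta$. Combining these relations,
\begin{equation}\label{eq:delta}
(a\mu\,\delta')'+a\mu\left(c_s^2k^2-4\pi Ga^2\mu n\right)\delta=0 .
\end{equation}
We follow a mode through three stages.

\emph{Growth.} As long as pressure is negligible, the axion clusters like cold dark matter. For a primordial curvature perturbation $\zeta$ and $a\gg a_{\rm RM}$,
\begin{equation}\label{eq:dust}
\delta_{\rm dust}=\frac25\frac{k^2}{\cH^2}\,\cT(\kappa)\,\zeta=\frac25K^2u\,\cT(\kappa)\,\zeta ,
\end{equation}
where $\kappa=\sqrt2\,k/\cH(a_{\rm RM})$ and $K=\kappa\sqrt y$. The transfer function for dust and a perfect radiation fluid is fitted at the percent level by~\cite{Weinberg}
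\begin{align}\label{eq:T}
\cT&=\frac{\ln[1+(0.124\kappa)^2]}{(0.124\kappa)^2}\\
&\times\left[\frac{1+(1.257\kappa)^2+(0.4452\kappa)^4+(0.2197\kappa)^6}
{1+(1.606\kappa)^2+(0.8568\kappa)^4+(0.3927\kappa)^6}\right]^{\frac12}\!\!.\nonumber
\end{align}

\emph{Crossing of the sound horizon.} In the matter era $a\propto\eta^2$, and Eq.~(\ref{eq:delta}) becomes
\begin{equation}
\delta''+\frac2\eta\,\delta'+\left(c_s^2k^2-\frac6{\eta^2}\right)\delta=0 .
\end{equation}
With $c_s$ from Eq.~(\ref{eq:cs}), the solution that starts as Eq.~(\ref{eq:dust}) is
\begin{gather}
\delta=\delta_{\rm dust}\,\Gamma(1+\nu)\,(2/x)^\nu J_\nu(x),\\
\nu=\frac{5}{4b+2},\qquad x=\int c_sk\,d\eta=\frac{2\epsilon Ku^{b+1/2}}{2b+1}.
\end{gather}
For $b=3$ this is the solution known for the Chaplygin gas~\cite{Fabris}. At $x\gg1$ the mode oscillates with squared amplitude
\begin{equation}\label{eq:A}
A^2=\delta_{\rm dust}^2\,\frac{\Gamma(1+\nu)^2}{\pi}\left(\frac2x\right)^{2\nu+1}.
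\end{equation}

\emph{Free propagation.} Gravity is now negligible in Eq.~(\ref{eq:delta}), and $a\mu c_sA^2$ is an adiabatic invariant. A nonadiabatic episode can only increase its average over the rapidly varying phase of the modes, because the average is multiplied by $1+2|\beta_k|^2$, with $\beta_k$ the Bogoliubov coefficient.

The wave carries an energy density $\frac12\mu n\,c_s^2A^2$, which equals $\rho_\phi A^2$ in the stiff regime. At $a_{\rm end}$ we have $c_s=1$ and $a\mu=a_{\rm kin}\mu_1e^{-2N_k}$. The ratio of wave energy to background energy at that time is therefore $e^{2N_k}u\,c_sA^2$, with $u\,c_sA^2$ evaluated in the matter era. We insert Eqs.~(\ref{eq:dust}) and (\ref{eq:A}). The powers of $u$ cancel, since $(b+\frac12)(2\nu+1)=b+3$, and we obtain
\begin{align}\label{eq:master}
\frac{d\Omega_{\delta\phi}}{d\ln k}={}&\frac{4\,\Gamma(1+\nu)^2(2b+1)^{2\nu+1}}{25\pi}\nonumber\\
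&\times\epsilon^{-2\nu}K^{3-2\nu}\,\cT^2\,e^{2N_k}\,\cP_\zeta(k).
\end{align}

The modes counted in Refs.~\cite{Eroncel,Minotti} have $K\lesssim1$ and give $\Omega_{\delta\phi}\sim e^{2N_k}\cP_\zeta$. Equation~(\ref{eq:master}) shows that for any $b>1/3$ the spectrum keeps rising up to $K\sim e^{N_k}$. Those modes then hold only a small part of the energy.

For the two-field model $\nu=5/14$, and the prefactor in Eq.~(\ref{eq:master}) is $1.135$. Using Eq.~(\ref{eq:y}),
\begin{equation}\label{eq:Om}
\Omega_{\delta\phi}=2.51\,\epsilon^{-5/7}e^{30N_k/7}\!\int\! d\ln\kappa\;\kappa^{16/7}\cT^2\,\cP_\zeta .
\end{equation}
The integrand is positive, so keeping only $1\le\kappa\le16$ gives a lower bound. Simpson's rule applied to Table~\ref{tab:T} yields $\int d\ln\kappa\,\kappa^{16/7}\cT^2=9.1$.

\begin{table}[t]
\caption{The transfer function of Eq.~(\ref{eq:T}) and the integrands of Eqs.~(\ref{eq:Om}) and (\ref{eq:sudden}).}\label{tab:T}
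\begin{ruledtabular}
\begin{tabular}{lccccc}
$\kappa$ & 1 & 2 & 4 & 8 & 16\\ \hline
$\cT$ & 0.791 & 0.609 & 0.388 & 0.206 & 0.0906\\
$\kappa^{16/7}\cT^2$ & 0.63 & 1.81 & 3.58 & 4.93 & 4.64\\
$\kappa^{4}\cT^2$ & 0.63 & 5.9 & 38.6 & & \\
\end{tabular}
\end{ruledtabular}
\end{table}

We use the spectrum of Ref.~\cite{Minotti}, $\cP_\zeta=2.1\times10^{-9}(k/k_0)^{-0.035}$ with $k_0=0.05\,{\rm Mpc}^{-1}$. Our modes have $k=\sqrt2\,\kappa\,e^{3N_k}k_{\rm end}$, with $k_{\rm end}\lesssim4\times10^5\,{\rm Mpc}^{-1}$. For $N_k\le3.2$ this means $k<2\times10^{11}\,{\rm Mpc}^{-1}$ and $\cP_\zeta>7.5\times10^{-10}$. After kination the waves are radiation, with $\Delta N_{\rm eff}=6.21\,\Omega_{\delta\phi}$~\cite{Eroncel,Minotti}. Hence
\begin{equation}\label{eq:Neff}
\Delta N_{\rm eff}\ge1.06\times10^{-7}\,\epsilon^{-5/7}\,e^{30N_k/7}.
\end{equation}

\subsubsection{Range of validity and the sudden limit}\label{sec:valid}

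The weakest bound will occur at $\epsilon\to1$ and $N_k=3.2$, so we check the approximations there. The retained modes have $35\le K\le560$ and reach $x=1$ at $0.23\le u\le0.52$. At that time radiation is negligible, since $a/a_{\rm RM}\gtrsim280$, and the contrast per $\ln k$ is below $0.1$. Corrections to the dust background are of order $u^3$, which is $2\%$ at the peak of the integrand. The waves do not steepen at leading order, because $nc_s$ is independent of $n$.

For $N_k\gtrsim4$ the shortest modes become nonlinear. We can then keep only $35\le K\le150$, for which Eq.~(\ref{eq:dust}) stays below $0.1$ at $x=1$ for every $N_k$. By Eq.~(\ref{eq:master}) their contribution increases with $N_k$, and it exceeds $\Delta N_{\rm eff}=0.1$ by itself for $N_k\gtrsim3.6$. In this regime we assume that nonlinear short modes do not erase the linear long ones. The GW spectra of Refs.~\cite{Poltergeist,Minotti} rest on the same assumption, and we do not prove it.

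Equation~(\ref{eq:Om}) requires the dominant modes to oscillate before $a_{\rm kin}$, which holds for $\epsilon\gtrsim0.1$. For $\epsilon\to0$ the sound speed instead jumps from $0$ to $1$ at $a_{\rm kin}$. By Eq.~(\ref{eq:delta}), $\delta$ is continuous there, so just afterwards $A^2\ge\delta_{\rm dust}^2(u=1)$. Keeping $1\le\kappa\le4$,
\begin{equation}\label{eq:sudden}
\Omega_{\delta\phi}\ge\frac{16}{25}\,e^{6N_k}\!\int\! d\ln\kappa\;\kappa^4\cT^2\cP_\zeta\simeq9\,e^{6N_k}\cP_\zeta .
\end{equation}
The cutoff keeps the rms slope $k\delta/(3\cH)$ of the transition surface near $0.3$ at the resulting bound. Shorter modes cannot be matched linearly and are dropped, under the assumption just stated.

\subsection{Constraints from BBN}\label{sec:BBN}

The stiff background and the sound waves both raise the helium abundance. Their effects add at linear order~\cite{Dutta},
\begin{equation}
\Delta Y_p=2.4\times10^{-4}R_{10}+0.013\,\Delta N_{\rm eff}.
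\end{equation}
The helium limit that gives $R_{10}<5.30$ in the absence of waves therefore requires
\begin{equation}\label{eq:budget}
\frac{R_{10}}{5.30}+\frac{\Delta N_{\rm eff}}{0.098}<1 .
\end{equation}
The second term alone, together with Eq.~(\ref{eq:Neff}), implies
\begin{equation}\label{eq:Nmax}
N_k<3.2+\tfrac16\ln\epsilon .
\end{equation}
This is $N_k<2.8$ at $\epsilon=0.1$, and Eq.~(\ref{eq:sudden}) gives $N_k<2.5$ for a sudden transition. We have not solved the crossover between these two cases separately. For comparison, the formulas of Ref.~\cite{Minotti} allow $N_k\lesssim8.5$.

Inserting Eqs.~(\ref{eq:R10}), (\ref{eq:Tend}), (\ref{eq:Nk}) and (\ref{eq:Neff}) into Eq.~(\ref{eq:budget}), we obtain the new lower edge of the window,
\begin{equation}\label{eq:lower}
\left(\frac{\gB}{g}\right)^{2}+\left(\frac{\gS}{g}\right)^{30/7}<1 ,
\end{equation}
where
\begin{equation}\label{eq:gsw}
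\gS=8.3\times10^{-13}\,\GeV^{-1}\;\epsilon^{-1/6}\;\frac{\Tk}{1\,\GeV}.
\end{equation}
Dropping the second term in Eq.~(\ref{eq:lower}) returns the lower bound of Eq.~(\ref{eq:old}). At fixed $\Tk$, the coupling $\gS$ is about 200 times the one implied by $N_k\lesssim8.5$. It is insensitive to our approximations: a factor of 2 in $\Omega_{\delta\phi}$ changes it by $2^{7/30}$, or $18\%$.

Table~\ref{tab:g} lists the smallest allowed coupling. The window is empty for $\Tk>0.6\,\GeV$, which corresponds to a plasma temperature $T_{\rm kin}\gtrsim0.4\,\GeV$.

\begin{table}[t]
\caption{Lower bound on $g$, in units of $10^{-13}\,\GeV^{-1}$, for the least constrained two-field model, $\epsilon\to1$. The quasar limit is $5.0$ in these units. The last column is the axiogenesis case of Sec.~\ref{sec:GW}.}\label{tab:g}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\Tk$ [GeV] & 0.1 & 0.2 & 0.4 & 0.6 & 4.8\\ \hline
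Ref.~\cite{Minotti} & 0.89 & 0.89 & 0.89 & 0.89 & 0.89\\
Eq.~(\ref{eq:lower}) & 1.1 & 1.8 & 3.4 & 5.0 & 40\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Constraint from anisotropic birefringence}\label{sec:aniso}

We now turn to CMB scales and allow any equation of state before kination. During kination the field moves by $\sqrt6\,\Mp$ per e-fold, with $\Mp=2.435\times10^{18}\,\GeV$. In the window of Eq.~(\ref{eq:old}), $g\Mp>2\times10^5$. A very small spatial variation in the length of kination therefore changes the rotation angle appreciably.

Let $Y=n/s$ be the conserved ratio of axion charge to plasma entropy, and let $S=\delta\ln Y$ be its perturbation. CMB scales are far outside the horizon at these times, so each region evolves as a separate homogeneous universe~\cite{Wands}. We use $n$ as the clock, $dt=-dn/(3Hn)$, and start from a slice of uniform $n=n_i$. The field comes to rest at
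\begin{gather}
\phi_\infty=\phi_i+\int_0^{n_i}\frac{dn}{3n}\,\frac{\mu(n)}{H(n,Y)},\\
3\Mp^2H^2=\rho_\phi(n)+\rho_r(s=n/Y).
\end{gather}
Only $H$ depends on $Y$. Since $d\rho_r/d\ln s=\rho_r+p_r$, varying $Y$ gives
\begin{equation}\label{eq:D}
\delta\phi_\infty=\delta\phi_i+D\,S,\qquad
D=\int_{t_i}^\infty\! dt\,\dot\phi\,\frac{\rho_r+p_r}{2(\rho_r+\rho_\phi)} .
\end{equation}
An adiabatic perturbation has $S=\delta\phi_i=0$ and is not amplified. This agrees with the neglect of fluctuations in Ref.~\cite{Minotti}.

The integrand of $D$ is positive at all times, so no earlier epoch can cancel the contribution of the stiff one. Choose any time at which the field is already stiff, and let $\Omega_s$ be the value of its energy fraction $\Omega_\phi$ at that time. From then on, with $p_r=\rho_r/3$,
\begin{gather}
\dot\phi\,dt=\sqrt{6\Omega_\phi}\,\Mp\,d\ln a,\\
\frac{d\sqrt{\Omega_\phi}}{d\ln a}=-\sqrt{\Omega_\phi}\,(1-\Omega_\phi).
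\end{gather}
The last factor in Eq.~(\ref{eq:D}) is $\frac23(1-\Omega_\phi)$, so the integrand is a total derivative. We find
\begin{equation}\label{eq:Dbound}
D\ge\sqrt{8/3}\;\Mp\sqrt{\Omega_s}.
\end{equation}
As a check, the exact displacement for a stiff fluid plus radiation is $\sqrt6\,\Mp\,{\rm arcsinh}\sqrt{\rho_\phi/\rho_r}$, evaluated at the starting time. Differentiating it with $\rho_r\propto Y^{-4/3}$ reproduces the right-hand side. One e-fold of kination already gives $\sqrt{\Omega_s}=0.94$, so we set $\Omega_s=1$.

The term $\delta\phi_i$ can be neglected if $Y$ is fixed well before kination. The field excursion accumulated by then is of order $\dot\phi/H$, which in the matter era is only $\sqrt3\,\Mp u^{3/2}$. The fluctuation inherited directly from inflation is discussed in Sec.~\ref{sec:inf}.

After kination, $\delta\phi_\infty$ is a frozen superhorizon mode of a massless field. If it is scale invariant, the rotation angle has the large-scale spectrum~\cite{Pospelov,Caldwell}
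\begin{equation}\label{eq:ACB}
A_{\rm CB}\equiv\frac{L(L+1)C_L^{\beta\beta}}{2\pi}=\frac{g^2}{4}\cP_{\delta\phi}\ge\frac23\,g^2\Mp^2\,\cP_S .
\end{equation}
SPT-3G finds $A_{\rm CB}<2.7\times10^{-6}\,{\rm rad}^2$ at $95\%$ CL~\cite{SPT}.\footnote{Like Ref.~\cite{SPT}, we apply the scale-invariant template to a massless field, although the true spectrum falls off at $L\gtrsim50$. The Planck limit from low multipoles, $A_{\rm CB}<0.021\,{\rm deg}^2$~\cite{Bortolami}, avoids this approximation and would relax Eq.~(\ref{eq:upper}) by a factor of $1.5$.} This gives the new upper edge of the window,
\begin{equation}\label{eq:upper}
g<8.3\times10^{-22}\,\GeV^{-1}\;\cP_S^{-1/2}.
\end{equation}
It is stronger than the quasar limit for $\cP_S^{1/2}>1.7\times10^{-9}$. It is compatible with $g>\gB$ only if
\begin{equation}\label{eq:Smax}
\cP_S^{1/2}<9.3\times10^{-9},\quad{\rm i.e.}\quad \cP_S/\cP_\zeta<4\times10^{-8}.
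\end{equation}
In particular, an axion with the large CMB-scale isocurvature needed for anisotropic GWs~\cite{BodasGW} cannot also explain the birefringence in this window.

\subsection{Constraint on the scale of inflation}\label{sec:inf}

A field that is canonical and massless during inflation obeys the known bound $g<1.7\times10^{-2}/H_I$~\cite{SPT}, where $H_I$ is the inflationary Hubble rate. Rotating axions escape it. Their decay constant is much larger during inflation than today, which suppresses the direct fluctuation $\delta\phi_i$~\cite{Linde,Co26}. They do not escape Eq.~(\ref{eq:upper}).

In the Affleck--Dine mechanism~\cite{AD}, a field $P=re^{i\vartheta}/\sqrt2$ receives its charge from a term $P^\ell+{\rm h.c.}$ in the potential. To first order in this term, $Y\propto\sin\ell\vartheta_i$. If the phase is light during inflation, it fluctuates by $H_I/(2\pi r_I)$, and so does the charge~\cite{Kasuya}:
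\begin{equation}\label{eq:xi}
\cP_S^{1/2}=\frac{\xi H_I}{2\pi\Mp},\qquad
\xi\equiv\frac{\Mp}{r_I}\left|\frac{\partial\ln Y}{\partial\vartheta_i}\right| .
\end{equation}
Here $\partial\ln Y/\partial\vartheta_i=\ell\cot\ell\vartheta_i$. For $r_I\le\Mp$ and a typical angle, $\xi\gtrsim1$. Independent radial fluctuations would only add to $\cP_S$. The direct term $\delta\phi_i$ is smaller than $DS$ by a factor of order $f/\Mp$, which is below $10^{-8}$ for $f\sim10^{10}\,\GeV$.

Reference~\cite{Co26} enhances $Y$ by giving $P$ a large clockwork charge $q$, and notes that this also suppresses the fluctuation of the axion angle $\theta=\vartheta/q$. It does not suppress $S$. The factor $q$ in $Y$ drops out of $\delta\ln Y$, and the torque depends on $\vartheta$, whose fluctuation is unchanged.

Combining Eqs.~(\ref{eq:upper}) and (\ref{eq:xi}), with $H_I=E_{\rm inf}^2/(\sqrt3\,\Mp)$, gives $g<1.3\times10^{-2}/(\xi H_I)$, or
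\begin{equation}\label{eq:ginf}
g<\frac{2.9\times10^{-16}\,\GeV^{-1}}{\xi}\left(\frac{1.35\times10^{16}\,\GeV}{E_{\rm inf}}\right)^{2}.
\end{equation}
At the inflation scale of Refs.~\cite{Minotti,Co26} and for $\xi=1$, this is 1700 times below the quasar limit and 300 times below $\gB$. Reopening the window would need $\xi<3.3\times10^{-3}$. For $r_I\le\Mp$, that holds for a fraction of initial angles no larger than
\begin{equation}
\frac2\pi\arctan\frac{3.3\times10^{-3}}{\ell}\simeq\frac{2\times10^{-3}}{\ell}.
\end{equation}
In general, the window is open only if
\begin{equation}\label{eq:Einf}
E_{\rm inf}<7.7\times10^{14}\,\xi^{-1/2}\,\GeV ,
\end{equation}
which corresponds to a tensor-to-scalar ratio below $3.3\times10^{-7}\xi^{-2}$.

\subsection{Gravitational waves and axiogenesis}\label{sec:GW}

Kination amplifies the inflationary GW background to a peak value~\cite{Co21,Minotti}
\begin{equation}
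\Omega_{\rm GW}h^2\simeq1.4\times10^{-17}\left[\frac{106.75}{g_{*s}}\right]^{\frac13}
\!\left[\frac{E_{\rm inf}}{10^{16}\,\GeV}\right]^{4}\frac{e^{2N_k}}{\sqrt2}.
\end{equation}
The earlier constraints allowed this to reach about $10^{-9}$. Equations~(\ref{eq:Nmax}) and (\ref{eq:Einf}) each lower the maximum by four to five orders of magnitude. Where both apply,
\begin{equation}
\Omega_{\rm GW}h^2\lesssim5\times10^{-19}\,\xi^{-2}.
\end{equation}
The other signal considered in Ref.~\cite{Minotti}, the poltergeist mechanism, is sourced by the same sound waves that we counted as dark radiation. It needs a nearly sudden transition and is therefore restricted to $N_k\lesssim3$.

Reference~\cite{Co26} also uses the rotation to generate the baryon asymmetry, which fixes the onset of kination. In its minimal setups, the ratio of the baryogenesis coefficient to the photon anomaly coefficient is $|c_B/c_\gamma|\lesssim0.1$. Its Eq.~(25) then gives
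\begin{equation}
\Tk\gtrsim4.3\,\GeV\left(\frac{0.005\,{\rm rad}}{\beta}\right)^{1/3},
\end{equation}
or $4.8\,\GeV$ at $\beta_{\rm min}$. Equation~(\ref{eq:lower}) now requires $g\gtrsim4\times10^{-12}\,\GeV^{-1}$, eight times the quasar limit, and this requirement grows as $\beta^{2/3}$. Under the assumption of Sec.~\ref{sec:valid}, these setups cannot be realized with a two-field equation of state or a sudden transition.

\section{Conclusions}\label{sec:conc}

We have tightened both edges of the coupling window in which a stiff axion explains cosmic birefringence.

The lower edge becomes Eq.~(\ref{eq:lower}) when kination follows a matter era of the two-field type. Kination then lasts at most $3.2$ e-folds, or $2.5$ for a sudden transition, and no coupling is allowed if it starts above about $0.4\,\GeV$. This result uses linear perturbation theory and the usual extrapolation of the curvature spectrum to small scales.

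The upper edge is the smaller of the quasar limit and Eq.~(\ref{eq:upper}), for any equation of state before kination. No coupling is allowed unless the axion charge per unit entropy is uniform on CMB scales to one part in $10^8$. For an untuned Affleck--Dine origin with a light phase, this rules out the inflation scale used in the existing GW forecasts. Any foreseeable detection of primordial $B$ modes would exclude that class of models.

We have not excluded the stiff axion outright. Equation~(\ref{eq:lower}) does not apply if the sound speed falls only logarithmically toward the past, as it does for a radiatively generated radial potential. Equation~(\ref{eq:Smax}) can be met if inflation occurs at a low scale, if the phase is heavy during inflation, or if its initial value is tuned. A viable model must satisfy the dark-radiation and isocurvature conditions together. If it lies near the second limit, anisotropic birefringence should appear in the full SPT-3G survey.

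\appendix

\section{An axion that never dominates}\label{app}

Reference~\cite{Minotti} also considers a field that is always subdominant and becomes stiff only at some redshift $z_s$. The BBN bound then need not apply, but Eq.~(\ref{eq:Dbound}) still does. It can be written as $D\ge\frac23\dot\phi/H$, evaluated at $z_s$, and the product $g\dot\phi$ is fixed by the isotropic angle.

For $z_s$ in the radiation era after $e^\pm$ annihilation, $H=1.4\times10^{-35}(1+z)^2\,$eV. With $z_*=1100$,
\begin{equation}
\frac{gD}{2}\ge\frac{2\beta}{3t_AH(z_s)}\left(\frac{1+z_s}{1+z_*}\right)^3\simeq6\times10^{-6}\,z_s .
\end{equation}
Unless $\delta\phi_i$ is tuned to cancel $DS$, the SPT-3G limit requires
\begin{equation}
z_s\,\cP_S^{1/2}\lesssim270 ,
\end{equation}
whatever the value of $g$. For $E_{\rm inf}=1.35\times10^{16}\,\GeV$ this is $z_s\lesssim10^8/\xi$. With high-scale inflation and $\xi\gtrsim1$, the field can therefore become stiff only after BBN.

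\end{document}
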